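# First-order convergence of the enthalpy method, and an $L^1$ regularizing effect for arbitrary degenerate diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The enthalpy method for the Stefan problem uses piecewise linear elements, mass lumping and implicit Euler steps. Its classical error bound is $O(h^{1/2})$. We prove that it converges with order one, up to logarithms, on evolving closed surfaces, flat tori and boxes. The result holds for every monotone Lipschitz constitutive law, every bounded initial enthalpy and every quasi-uniform mesh. It requires no non-degeneracy condition and no discrete maximum principle. Order one is optimal, even for a stationary analytic temperature. The main tool is a new regularizing effect: up to a logarithmic loss, $\partial_t e$ is integrable for solutions of $\partial_t e=\Delta\,\mathcal U(e)$, with no homogeneity or convexity assumption on $\mathcal U$.

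## 1. Introduction

On a surface $\Omega(t)$ moving with a given velocity $\mathbf V$, the enthalpy $e$ and the temperature $u$ satisfy
$$\partial^\bullet e+e\,\nabla_\Omega\!\cdot\mathbf V-\Delta_\Omega u=f,\qquad u=\mathcal U(e),\tag{1.1}$$
where $\mathcal U$ is nondecreasing. The two-phase Stefan problem is the case $\mathcal U(r)=\min(r,0)+(r-1)_+$. The enthalpy jumps across the free boundary, which may become singular or open into a mushy region.

**Previous results.**

* For practical schemes with numerical integration on flat domains, Elliott [E] and Nochetto–Verdi [NV] proved order $h^{1/2}$ for the temperature in $L^2(0,T;L^2)$.
* For a regularized Galerkin scheme, Jerome–Rose [JR] proved order $h^{2/3}$. They also obtained essentially order $h$, with time step $h^2$, assuming that the discrete solutions stay bounded. Rulla–Walkington [RW] obtained essentially first order on fixed two-dimensional domains.
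* For time discretization alone, first order for subgradient flows is due to Rulla [R]; see also [NSV].
* On evolving surfaces, Herbert, Sales and Venkataraman [HSV] proved order $h^{1/2}$ for a semidiscrete scheme with consistent mass. They observe faster convergence in experiments and leave the fully discrete analysis open. They avoid lumping because its usual analysis needs acute meshes, and surface motion can destroy acuteness.

From [JR, RW] we take the idea of combining an $L^1$ bound on $\partial_te$ with maximum-norm finite element estimates. Such a bound is classical for regular data, for example when the metric is fixed and $\Delta\mathcal U(e_0)$ is a finite measure. For rough data, the regularizing effects of Bénilan–Crandall [BC] and Crandall–Pierre [CP] require homogeneity or convexity-type conditions on $\mathcal U$.

**What is new.** Theorem 2 gives such a bound, with a logarithmic loss, for arbitrary $\mathcal U$, bounded initial data and moving metrics. Theorem 1 deduces first-order convergence, up to logarithms, of the fully discrete lumped scheme on meshes with no angle condition. Theorem 3 shows that the order is optimal. To our knowledge, Theorems 1 and 2 are new in this generality even in the stationary flat case.

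## 2. Setting and results

Let $M$ be a smooth, closed, connected $d$-manifold. We treat two cases.

* **Evolving surface.** $d\in\{2,3\}$ and $\Omega(t)=\Xi_t(M)$, where $\Xi_t:M\to\mathbb R^{d+1}$, $0\le t\le T$, is a smooth family of embeddings with velocity $\mathbf V$.
* **Flat torus.** $M$ is a stationary flat torus and $d\ge1$ is arbitrary. By even reflection of the data and the mesh, this includes boxes with homogeneous Neumann conditions.

We pull all functions back to $M$. At time $t$, let $\Delta_t$ be the Laplace–Beltrami operator, $d\mu_t=J\,d\mu$ the measure, with $\mu=\mu_0$, and $a_t$ the Dirichlet form. The symbols $(\cdot,\cdot)$ and $\|\cdot\|_p$ refer to $\mu$, and a dot denotes $\partial_t$. Equation (1.1) becomes
$$\partial_t(Je)=J\Delta_t\,\mathcal U(e)+Jf,\qquad e(0)=e_0 .\tag{2.1}$$
A weak solution is a bounded function $e$ with $u=\mathcal U(e)\in L^2(0,T;H^1)$ that satisfies (2.1) in $L^2(0,T;H^{-1})$. We assume:

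* **(H1)** $\mathcal U:\mathbb R\to\mathbb R$ is nondecreasing, onto, and Lipschitz with constant $L$.
* **(H2)** $e_0\in L^\infty(M)$ and $f\in L^\infty((0,T)\times M)\cap BV(0,T;L^1(M))$.

The solution is bounded independently of $\mathcal U$ (see §3.3). Hence any locally Lipschitz nondecreasing law, such as the one-phase Stefan or porous medium law, satisfies (H1) after a modification outside the range of the solution. The scheme then uses the modified law.

Put $\Phi(r)=\int_0^r\mathcal U$, and let $\Psi$ be its Legendre transform. By (H1), $\Psi$ is finite, nonnegative and strongly convex, and $r\in\partial\Psi(w)$ if and only if $w=\mathcal U(r)$. Moreover
$$\mathcal B(r,w):=\Phi(r)+\Psi(w)-rw\ \ge\ \tfrac1{2L}|\mathcal U(r)-w|^2,\qquad \mathcal B(r,\mathcal U(r))=0.\tag{2.2}$$

**The scheme.** Let $\Omega_h(t)$ be the usual triangulated surface, whose vertices $x_i$ move with $\mathbf V$ [DE1]. On the torus it is simply a triangulation of $M$. The meshes are shape regular and quasi-uniform of size $h$, uniformly in $t$.

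Let $m_i(t)$ be the integral of the $i$-th hat function over $\Omega_h(t)$, and let $a^h_t$ be the stiffness form of $\Omega_h(t)$, acting on nodal vectors. Let $\phi_i(t)$ be the hat function lifted to $\Omega(t)$ by the closest-point map and pulled back to $M$. Thus $\phi_i\ge0$ and $\sum_i\phi_i=1$. For a nodal vector $Z$, put $\iota_tZ=\sum_iZ_i\phi_i(t)$.

Take any partition $0=t_0<\dots<t_N=T$, with $I_n=(t_{n-1},t_n)$ and $\tau_n=|I_n|$. Set $m_i(0)E_i^0=(e_0,\phi_i(0))$, and solve
$$\sum_i\big(m_i(t_n)E_i^n-m_i(t_{n-1})E_i^{n-1}\big)Z_i+\tau_n a^h_{t_n}(U^n,Z)=\int_{I_n}\!\int f\,\iota_tZ\,d\mu_t\,dt\tag{2.3}$$
for all $Z$, where $U^n_i=\mathcal U(E_i^n)$. Each step has a unique solution, because it is the optimality condition for minimizing $\sum_i m_i(t_n)\Psi(U_i)+\frac{\tau_n}2a^h_{t_n}(U,U)$ minus a linear form. Write $e_h^n=\iota_{t_n}E^n$ and $u_h^n=\iota_{t_n}U^n$.

**Theorem 1 (error estimate).** *Assume (H1) and (H2). Let $\vartheta=0$; if $\mathcal U(e_0)\in H^1$, one may also take $\vartheta=1$. Put $k=\max_n\tau_n/\sqrt{t_n+\vartheta}$. Then, for $h\le h_0$,*
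$$\max_n\|e(t_n)-e_h^n\|_{H^{-1}}+\Big(\sum_n\int_{I_n}\|u-u_h^n\|_2^2\,dt\Big)^{1/2}\le C\big(h|\log h|^3+k\big).$$

If $\mathcal U(e_0)\in H^1$, then $k\le\max_n\tau_n$. For merely bounded $e_0$, the graded steps $t_n=T(n/N)^2$ give $k\le2\sqrt T/N$. In both cases $N\sim1/h$ steps give the error $O(h|\log h|^3)$.

**Theorem 2 (regularizing effect).** *Assume (H1) and (H2). Then (2.1) has a unique weak solution. For $0<\delta\le\delta_0$, let $R_t=(1-\delta\Delta_t)^{-1}$, and let $e^\delta$ solve*
$$\partial_t(Je^\delta)=J\Delta_tR_t\,\mathcal U(e^\delta)+Jf,\qquad e^\delta(0)=e_0 .\tag{2.4}$$
*Then*
$$\int_0^T\|\partial_te^\delta\|_1\,dt\le C|\log\delta|^4,\tag{2.5}$$
$$\sup_t\|e-e^\delta\|_{H^{-1}}^2+\int_0^T\|u-\mathcal U(e^\delta)\|_2^2\,dt\le C\delta|\log\delta|^4 .\tag{2.6}$$
*In particular, $u\in L^1(0,T;W^{s,1})$ for every $s<2$.*

**Theorem 3 (optimality).** *On $\mathbb R/\mathbb Z$, take the two-phase Stefan law and the stationary solution*
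$$u=\sin2\pi x,\qquad e=u+1_{\{u>0\}},\qquad f=4\pi^2u.$$
*Use the nodes $x_j=(j+\frac23)h$, with $1/h$ an even integer, and any steps $\tau_n\le T/4$. Then, for small $h$, the temperature error in Theorem 1 is at least $ch$.*

Constants may depend on the geometry, $T$, the mesh constants, $\mathcal U$, the norms in (H2), and $\|\mathcal U(e_0)\|_{H^1}$ when $\vartheta=1$. They never depend on $h$, $\delta$ or the time steps.

We do not claim that the powers of the logarithm are optimal. Our assumptions on the surface and the data are somewhat stronger than those of [HSV], where $C^2$ surfaces and $L^2$ data are allowed. We do not treat their consistent-mass scheme, or general boundaries.

## 3. Preliminaries

### 3.1 Quoted facts

We use the standard interpolation, inverse and lumping estimates for linear elements, and the following three facts. All constants are uniform in $t$, since the metrics form a compact smooth family.

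**(F1) Geometric estimates** [DE1, DE2]. For nodal vectors $Y,Z$ and $s,t\in[0,T]$,
$$\Big|m_i(t)-\int\phi_i(t)\,d\mu_t\Big|\le Ch^2m_i(t),\qquad |\partial_t\iota_tZ|\le Ch^2|\nabla\iota_tZ|\ \text{ a.e.},$$
$$|a_s^h(Y,Z)-a_t(\iota_tY,\iota_tZ)|\le C(h^2+|t-s|)\,\|\nabla\iota_tY\|_2\|\nabla\iota_tZ\|_2,$$
and $a^h_s(Z,Z)\le\exp(C|t-s|)\,a_t^h(Z,Z)$. The second bound follows from the transport property of the basis and the $O(h^2)$ error of the lifted discrete velocity. On the torus these bounds are trivial.

**(F2) Heat semigroup.** For fixed $t$, the operators $P_s=\exp(s\Delta_t)$ have nonnegative symmetric kernels and preserve constants. If $w$ has $\mu_t$-mean zero, then
$$\|P_sw\|_{W^{j,p}}\le C_js^{-j/2}\exp(-cs)\|w\|_p\qquad(s>0,\ j\ge0,\ p\in\{1,\infty\}).$$
This follows from the short-time heat kernel expansion [BGV, Ch. 2] and the spectral gap.

**(F3) Ritz projection.** Let $\pi_t$ be the $a_t$-orthogonal projection onto the range of $\iota_t$ that preserves $\mu_t$-means. Then
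$$\|w-\pi_tw\|_\infty\le C|\log h|\,\inf_Z\big(\|w-\iota_tZ\|_\infty+h\|\nabla(w-\iota_tZ)\|_\infty\big).$$
For surfaces, see [D, §3]. On the torus, this follows from the interior estimates of [SW] and the usual $L^2$ estimate.

Let $\mathcal I_h$ be nodal interpolation at time $t$, and put $\Lambda_t=\mathcal I_hP_{h^2}$.

**Lemma 4.** *Let $w\in H^1$ with $\Delta_tw\in L^\infty$, and let $p\in\{1,\infty\}$, $0<s\le\frac12$ and $j\ge2$. Then*
$$\begin{aligned}\|w-P_sw\|_p+\sqrt s\,\|\nabla(w-P_sw)\|_p&\le Cs\|\Delta_tw\|_p,\\ \|\nabla P_sw\|_{W^{j-1,p}}&\le C_js^{1-j/2}|\log s|\,\|\Delta_tw\|_p,\end{aligned}\tag{3.1}$$
*and*
$$\|w-\Lambda_tw\|_p+\|w-\pi_tw\|_p\le Ch^2|\log h|^2\|\Delta_tw\|_p .\tag{3.2}$$

*Proof.* We have $w-P_sw=-\int_0^sP_r\Delta_tw\,dr$, and $P_sw$ differs from $-\int_s^\infty P_r\Delta_tw\,dr$ by a constant. So (F2) gives (3.1).

By scaling and the Bramble–Hilbert lemma,
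$$\|z-\mathcal I_hz\|_p+h\|\nabla(z-\mathcal I_hz)\|_p\le C\sum_{j=2}^{d+2}h^j\|\nabla z\|_{W^{j-1,p}}.$$
Taking $z=P_{h^2}w$ and using (3.1), we get
$$\|w-\Lambda_tw\|_p+h\|\nabla(w-\Lambda_tw)\|_p\le Ch^2|\log h|\,\|\Delta_tw\|_p.$$
Now (F3) gives the bound for $\pi_t$ when $p=\infty$. The case $p=1$ follows by duality: if $g$ is bounded with mean zero and $-\Delta_tz=g$, then
$$\int(w-\pi_tw)g\,d\mu_t=a_t(w,z-\pi_tz)=-\int(z-\pi_tz)\Delta_tw\,d\mu_t.\qquad\square$$

### 3.2 The regularized operator

Put $\ell=|\log\delta|$ and
$$A_t=J\Delta_tR_t=\delta^{-1}J(R_t-1),\qquad\mathcal E_t(w,z)=-(A_tw,z),\qquad\mathcal E_t(w)=\mathcal E_t(w,w).$$
Since $R_t=\int_0^\infty\exp(-r)P_{\delta r}\,dr$, the operator $A_t$ has norm at most $C/\delta$ on every $L^p$. It has the form
$$A_tw(x)=\int\mathcal K_t(x,x')\big(w(x')-w(x)\big)\,d\mu(x')\tag{3.3}$$
with a symmetric kernel $\mathcal K_t\ge0$. In particular $(A_tw,1)=0$, and
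$$\mathcal E_t(w,z)=\tfrac12\iint\mathcal K_t\,(w-w')(z-z'),$$
where primes denote values at $x'$.

We also have
$$\mathcal E_t(w)=\min_z\Big\{a_t(z,z)+\delta^{-1}\!\int(w-z)^2d\mu_t\Big\},$$
with minimizer $z=R_tw$. Hence
$$a_t(R_tw,R_tw)\le\mathcal E_t(w)\le a_t(w,w),\qquad\mathcal E_s(w)\le\exp(C|t-s|)\,\mathcal E_t(w).\tag{3.4}$$

Finally, there is $\omega=C\ell$ such that, for all bounded $w$,
$$\|\dot A_tw\|_1\le\omega\|A_tw\|_1 .\tag{3.5}$$
To see this, write $\dot A_t=(\dot J/J)A_t+JR_t\dot\Delta_tR_t$, where $\dot\Delta_tz=\operatorname{div}(\mathsf B\nabla z)+\mathsf b\cdot\nabla z$ has smooth coefficients. By (F2) and duality, $\nabla R_t$ and $R_t\operatorname{div}$ have norm at most $C\delta^{-1/2}$ on $L^1$ and $L^\infty$. In particular, $A_t$ is $C^1$ in both operator norms. For $z=R_tw$, (3.1) gives
$$\|R_t\dot\Delta_tz\|_1\le C\|\nabla P_\delta z\|_{W^{1,1}}+C\delta^{-1/2}\|\nabla(z-P_\delta z)\|_1\le C\ell\|\Delta_tz\|_1,$$
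which proves (3.5).

### 3.3 The regularized solution

Equation (2.4) is a Lipschitz ordinary differential equation in $L^2$. Write
$$\hat e=e^\delta,\qquad\hat u=\mathcal U(\hat e),\qquad v=J\partial_t\hat e=A_t\hat u+G,\qquad G=Jf-\dot J\hat e .$$

Let $\beta(t)$ solve $\dot\beta=\|\dot J/J\|_\infty\beta+\|f\|_\infty$ with $\beta(0)=\|e_0\|_\infty$. Then
$$\frac d{dt}\big(J,(\hat e-\beta)_+\big)\le-\mathcal E_t(\hat u,1_{\{\hat e>\beta\}})\le0,$$
because both arguments of $\mathcal E_t$ are nondecreasing functions of $\hat e$. The lower bound is obtained in the same way, so $|\hat e|\le\beta$. Since $v=\partial_t(J\hat e)-\dot J\hat e$, it follows that
$$|\hat e|+|\hat u|+|G|\le C,\qquad\|v\|_1+\mathcal E_t(\hat u)\le C/\delta,\qquad\Big\|\int_s^tv\,dr\Big\|_1\le C.\tag{3.6}$$

**Lemma 5.** *Let $H(t)=\mathcal E_t(\hat u(t))$. Then*
$$\int_0^TH\,dt\le C,\qquad\sum_n\int_{I_n}\|\mathcal B(\hat e(t_n),\hat u(t))\|_1\,dt\le Ck^2 .$$

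*Proof.* The first bound follows from $\frac d{dt}(J,\Phi(\hat e))=-H+O(1)$.

By (3.4), $\dot H=-2(v-G,\partial_t\hat u)+O(H)$. By (H1), $(v,\partial_t\hat u)\ge c\|\partial_t\hat u\|_2^2$. With $W=1+H+(v,\partial_t\hat u)$, Young's inequality gives
$$\dot H+(v,\partial_t\hat u)\le C(1+H),\qquad|\dot H|+\|\partial_t\hat u\|_1\le CW.$$
Multiply the first inequality by $t+\vartheta$ and integrate. Since $\vartheta H(0)\le C$ by (3.4), we obtain $\int_0^T(t+\vartheta)W\,dt\le C$.

Fix $t\in I_n$. For $s\in[t,t_n]$, put $b(s)=\big(J(s),\mathcal B(\hat e(s),\hat u(t))\big)$. Then $b(t)=0$, and
$$\begin{aligned}\dot b(s)&\le\big(\hat u(s)-\hat u(t),A_s\hat u(s)+G(s)\big)+Cb(s)\\&\le\tfrac12\big(\mathcal E_s(\hat u(t))-H(s)\big)+C\int_t^sW\,dr+Cb(s).\end{aligned}$$
By (3.4),
$$\mathcal E_s(\hat u(t))-H(s)\le\exp(C(s-t))H(t)-H(s)\le C\int_t^sW\,dr.$$
Thus $b(t_n)\le C\tau_n\int_t^{t_n}W\,dr$. The integral of this bound over $t\in I_n$ is $C\int_{I_n}\tau_n(r-t_{n-1})W(r)\,dr$. Since $\tau_n(r-t_{n-1})\le k^2(r+\vartheta)$ on $I_n$, summing over $n$ finishes the proof. $\square$

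## 4. A linear lemma with an arbitrary coefficient

Consider the equation $\dot y=\alpha A_ty$, where we have no quantitative information on $\alpha$ except $\alpha\ge0$. Both $\|A_ty\|_1$ and $\mathcal E_t(y)$ are almost nonincreasing. We show that if they decrease little, then $y$ stays close to one fixed function. The reason is that the positive part of $A_ty$ cannot enter a region swept by the negative part without some cancellation between the two.

We use only (3.3), the last inequality of (3.4), and (3.5). These are unchanged by translating or reversing time. Subscripts $\pm$ denote positive and negative parts, and $\wedge$ denotes the minimum.

**Lemma 6.** *Let $\omega\sigma\le1$, and let $\alpha\in C([0,\sigma];L^\infty)$ be nonnegative. Let $\dot y=\alpha A_ty$ on $[0,\sigma]$, with $y(0)=y_0$ and $|y_0|\le1$. Put*
$$\rho=A_ty,\qquad B=\sup_t\|\rho(t)\|_1,\qquad Q=\|\rho\|_1+\mathcal E_t(y),\qquad D=Q(0)-Q(\sigma)+3\omega\sigma B .$$

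*(a) We have $|y|\le1$. Each of $\|\rho\|_1$ and $\mathcal E_t(y)$ has derivative at most $\omega\|\rho\|_1$.*

*(b) There is a time-independent function $\zeta$ with $|\zeta|\le1$ such that, for all $t\in[0,\sigma]$,*
$$|y(t)-\zeta|\le1,\qquad\mathcal E_t(y(t)-\zeta)\le CD .$$
*The constant is independent of $\alpha$ and $\delta$.*

*Proof.* (a) The equation reads $\dot y=(\alpha J/\delta)(R_ty-y)$. It preserves positivity and constants, so $|y|\le1$. Also
$$\frac d{dt}\mathcal E_t(y)=-2(\rho,\alpha\rho)-(\dot A_ty,y)\le\omega\|\rho\|_1.$$

Put $w=\dot y=\alpha\rho$, so that $w_\pm\rho_\mp=0$ and $\dot\rho=A_tw+\dot A_ty$. Define
$$\nu^\pm=A_t(w_\pm)\mp1_{\{\pm\rho>0\}}A_tw.$$
These functions are nonnegative, which is Kato's inequality. Indeed, where $\rho>0$ we have $w_-=0$, so $\nu^+=A_t(w_-)\ge0$ by (3.3). Elsewhere $w_+=0$, so $\nu^+=A_t(w_+)\ge0$. The argument for $\nu^-$ is symmetric. Thus, almost everywhere,
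$$\partial_t\rho_\pm=A_t(w_\pm)-\nu^\pm+r^\pm,\qquad|r^+|+|r^-|\le|\dot A_ty| .\tag{4.1}$$
Integration over $M$ gives
$$\frac d{dt}\|\rho\|_1+\|\nu^+\|_1+\|\nu^-\|_1\le\omega\|\rho\|_1,\tag{4.2}$$
which completes the proof of (a).

(b) By (a), the three numbers
$$\|\rho(0)\|_1-\|\rho(\sigma)\|_1+\omega\sigma B,\qquad\mathcal E_0(y_0)-\mathcal E_\sigma(y(\sigma))+\omega\sigma B,\qquad\omega\sigma B$$
are nonnegative. Their sum is $D$, so each is at most $D$. By (4.2), $\int_0^\sigma\|\nu^\pm\|_1\,dt\le D$. By (3.5) and Gronwall's inequality,
$$\|(A_t-A_0)y_0\|_1\le(\exp(\omega\sigma)-1)B\le2D .\tag{4.3}$$

*Step 1: integration in time.* Put
$$p^\pm(t)=\int_0^tw_\pm\,ds,\qquad q^\pm(t)=\rho_\pm(0)-\rho_\pm(t)+A_tp^\pm(t).\tag{4.4}$$
Then $p^+-p^-=y-y_0$, so $|p^+-p^-|\le2$. Moreover $q^\pm(0)=0$ and $\dot q^\pm=\nu^\pm-r^\pm+\dot A_tp^\pm$. By (3.5),
$$\|\dot A_tp^\pm\|_1\le\omega(2B+\|q^\pm\|_1).$$
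Gronwall's inequality now shows that $q^*=\int_0^\sigma(|\dot q^+|+|\dot q^-|)\,dt$ satisfies
$$|q^+(t)|+|q^-(t)|\le q^*,\qquad\|q^*\|_1\le CD .$$

*Step 2: the two signs interact little.* By (3.3),
$$A_t(p^-\wedge4)\le1_{\{p^-<4\}}A_tp^-.$$
Using (4.1), the symmetry of $A_t$, (4.4) and $w_\pm\rho_\mp=0$, we obtain
$$\begin{aligned}\frac d{dt}(\rho_+,p^-\wedge4)&\le\big(w_+,A_t(p^-\wedge4)\big)+4\omega B\\&\le\big(w_+1_{\{p^-<4\}},\,q^*-\rho_-(0)\big)+4\omega B .\end{aligned}$$
At each point $x$, the integral $\int_0^\sigma w_+1_{\{p^-<4\}}\,dt$ is the value of $p^+$ when $p^-$ first reaches $4$, or at time $\sigma$ if this never happens. Since $|p^+-p^-|\le2$, it lies between $p^+(\sigma)\wedge2$ and $6$. Integration in time therefore gives
$$\big(\rho_+(\sigma),p^-(\sigma)\wedge4\big)+\big(\rho_-(0),p^+(\sigma)\wedge2\big)\le6\|q^*\|_1+4\omega\sigma B.$$
The same holds with the signs exchanged. Hence
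$$\big(\rho_\pm(s),\,p^\mp(\sigma)\wedge2\big)\le CD\qquad\text{for }s\in\{0,\sigma\}.\tag{4.5}$$

*Step 3: $y$ moves little where $|\rho(0)|$ has its mass.* Let $Y=p^++p^-$, $\eta_t=Y(t)\wedge1$ and $\eta=\eta_\sigma$. For numbers $a,b\ge0$ with $|a-b|\le2$, we have
$$(a+b)\wedge1\le a-b+2(b\wedge2).$$
Apply this with $(a,b)=(p^\pm(\sigma),p^\mp(\sigma))$, multiply by $\rho_\pm(s)$, integrate, and sum over both signs and over $s\in\{0,\sigma\}$. By (4.5),
$$(|\rho(0)|,\eta)\le\big(\rho(0)+\rho(\sigma),\,y(\sigma)-y_0\big)+CD.$$
The inner product on the right equals
$$\mathcal E_0(y_0)-\mathcal E_\sigma(y(\sigma))+\big((A_0-A_\sigma)y_0,y(\sigma)\big),$$
which is at most $3D$ by (4.3). Using (4.3) once more, we get
$$(|A_ty_0|,\eta)\le CD\qquad(0\le t\le\sigma).\tag{4.6}$$

By (4.4), $-A_tY+|\rho(t)|=|\rho(0)|-q^+-q^-$. Pair this identity with $\eta_t$. Since $\eta_t\le\eta$ and $\mathcal E_t(Y(t),\eta_t)\ge\mathcal E_t(\eta_t)$, we obtain
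$$\mathcal E_t(\eta_t)+(|\rho(t)|,\eta_t)\le CD .\tag{4.7}$$

*Step 4: the function $\zeta$.* Set $\zeta=(1-\eta)y_0$. Then
$$y(t)-\zeta=\eta\,y(t)+(1-\eta)(y(t)-y_0).$$
Where $\eta<1$, we have $|y(t)-y_0|\le Y(\sigma)<1$. Hence $|y(t)-\zeta|\le1$ everywhere.

To bound the energy, write $y(t)-\zeta=(y(t)-y_0)+\eta y_0$. Since $|y(t)-y_0|\le2\eta_t$, (4.6) and (4.7) give
$$\mathcal E_t(y(t)-y_0)\le2\big(|\rho(t)|+|A_ty_0|,\eta_t\big)\le CD .$$
For the second part, use the algebraic identity
$$(\eta y_0-\eta'y_0')^2=(y_0-y_0')(\eta^2y_0-\eta'^2y_0')+y_0y_0'(\eta-\eta')^2.$$
It gives $\mathcal E_\sigma(\eta y_0)\le(|A_\sigma y_0|,\eta)+\mathcal E_\sigma(\eta)\le CD$. By (3.4), the same bound holds for $\mathcal E_t(\eta y_0)$. $\square$

## 5. Proof of Theorem 2

For fixed $\delta$, the solution $\hat e\in W^{1,1}(0,T;L^1)$ depends continuously on $\mathcal U$ in the uniform norm and on $f$ in $L^1$. To prove (2.5), we may therefore mollify and assume that $\mathcal U$ and $f$ are smooth. Then $v\in C^1([0,T];L^\infty)$ and
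$$\dot v=A_t(\alpha v)+S,\qquad\alpha=\mathcal U'(\hat e)/J\ge0,\qquad S=\dot A_t\hat u+\dot G .$$
Put $X(t)=\|v(t)\|_1$ and $\Gamma=\|S\|_1+2\omega X$. By (3.5) and (3.6),
$$\Gamma\le C\ell(1+X)+C\|\dot f\|_1 .\tag{5.1}$$

*Step 1: decomposition into scales.* For $\lambda>0$, define the following variant of Peetre's $K$-functional:
$$\kappa_\lambda(t)=\max_{|z|\le1}\big\{(v(t),z)-\lambda\mathcal E_t(z)\big\}.$$
The maximum is attained, by concavity and weak compactness in $L^2$. The function $\kappa_\lambda$ is Lipschitz in $t$, and $0\le\kappa_\lambda\le X$.

Let $z$ be a maximizer. Then $v+2\lambda A_tz$ vanishes where $|z|<1$, is nonnegative where $z=1$, and is nonpositive where $z=-1$. By (3.3), $\pm A_tz\le0$ where $z=\pm1$. This gives the first inequality below, which is of Lewy–Stampacchia type. The second follows by using $z$ as a competitor for $\kappa_{2\lambda}$:
$$2\lambda|A_tz|\le|v(t)|,\qquad\kappa_\lambda(t)-\kappa_{2\lambda}(t)\le\lambda\mathcal E_t(z).\tag{5.2}$$

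The competitor $\operatorname{sign}v$ shows that $\kappa_\delta\ge X-C$. For $\lambda\ge1/\delta$, the formula $v=A_t\hat u+G$ and (3.6) give
$$\kappa_\lambda\le\|G\|_1+\frac{\mathcal E_t(\hat u)}{4\lambda}\le C.$$
Let $\mathcal L$ be the set of numbers $2^j\delta<1/\delta$ with $j\ge0$. It has at most $C\ell$ elements, and
$$X\le C+\sum_{\lambda\in\mathcal L}(\kappa_\lambda-\kappa_{2\lambda}).\tag{5.3}$$

*Step 2: the dual equation.* Fix $\lambda$, a time $t>0$, a maximizer $z$ at time $t$, and $0<\sigma\le\min(t,1/\omega)$. Solve
$$\partial_s\psi=-\alpha A_s\psi\quad\text{on }[t-\sigma,t],\qquad\psi(t)=z.$$
By (5.2) and Lemma 6(a) in reversed time,
$$|\psi|\le1,\qquad\lambda\|A_s\psi(s)\|_1\le2X(t),\qquad\lambda\mathcal E_s(\psi(s))\le\lambda\mathcal E_t(z)+2\omega(t-s)X(t).$$
Since $\frac d{ds}(v,\psi)=(S,\psi)$, we have
$$(v(s),\psi(s))\ge\kappa_\lambda(t)+\lambda\mathcal E_t(z)-\int_s^t\|S\|_1\,dr .\tag{5.4}$$
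Using $\psi(s)$ as a competitor for $\kappa_\lambda(s)$ now gives
$$\kappa_\lambda(t)-\kappa_\lambda(s)\le\int_s^t\|S\|_1\,dr+2\omega(t-s)X(t).$$
Dividing by $t-s$ and letting $s\uparrow t$, we conclude that
$$\dot\kappa_\lambda\le\Gamma\quad\text{a.e.}\tag{5.5}$$

*Step 3: freezing the test function.* Divide $[t-\sigma,t]$ into $m$ equal intervals, and apply Lemma 6(b) to $\psi$ on each, in reversed time. The differences of $Q$ telescope, and $\mathcal E_t(z)\le\|A_tz\|_1$. So the sum of the $m$ numbers $D$ is at most
$$2\|A_tz\|_1+3\omega\sigma\sup_s\|A_s\psi(s)\|_1\le7X(t)/\lambda.$$
Hence for one of the intervals, say $I$, there is a fixed function $\zeta$ with $|\zeta|\le1$ such that
$$|\psi(s)-\zeta|\le1,\qquad\lambda\mathcal E_s(\psi(s)-\zeta)\le CX(t)/m\qquad(s\in I).$$

Thus $\psi(s)-\zeta$ is an admissible competitor for $\kappa_\lambda(s)$. Together with (5.5), this gives
$$(v(s),\psi(s)-\zeta)\le\kappa_\lambda(t-\sigma)+\int_{t-\sigma}^s\Gamma\,dr+\frac{CX(t)}m\qquad(s\in I).$$
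Combine this with (5.4) and (5.2), and average over $s\in I$. By the last bound in (3.6), the average of $(v(s),\zeta)$ is at most $C/|I|=Cm/\sigma$. We obtain
$$\kappa_\lambda(t)-\kappa_{2\lambda}(t)\le\frac{Cm}\sigma+\frac{CX(t)}m+\kappa_\lambda(t-\sigma)-\kappa_\lambda(t)+\int_{t-\sigma}^t\Gamma\,dr .$$

Sum over $\lambda\in\mathcal L$ and use (5.3). Choose $m$ to be a large constant times $\ell$, rounded up, so that the terms containing $X(t)$ add up to at most $X(t)/2$. With $K=\sum_{\lambda\in\mathcal L}\kappa_\lambda$, which satisfies $0\le K\le C\ell X$, the result is
$$X(t)\le\frac{C\ell^2}\sigma+2\big(K(t-\sigma)-K(t)\big)+C\ell\int_{t-\sigma}^t\Gamma\,dr .\tag{5.6}$$

*Step 4: integration in time.* Let $\theta=c_0/\ell$, with $c_0$ small, and take $\sigma(t)=\theta\min(t,\theta)$. This choice is admissible in Step 2. The map $t\mapsto t-\sigma(t)$ has derivative at least $1-\theta\ge\frac12$.

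Put $\mathcal X=\int_0^TX\,dt$. By (3.6), $\mathcal X$ is finite and $\int_0^\delta X\,dt\le C$. Using (5.1) and (H2) in the last line, we have
$$\begin{aligned}\int_\delta^T\frac{dt}{\sigma(t)}&\le\frac\ell\theta+\frac T{\theta^2},\\ \int_\delta^T\big(K(t-\sigma(t))-K(t)\big)\,dt&\le2\theta\int_0^TK\,dt+\int_0^\delta K\,dt\le C\ell\theta\mathcal X+C\ell,\\ \int_\delta^T\!\int_{t-\sigma(t)}^t\Gamma\,dr\,dt&\le\theta^2\int_0^T\Gamma\,dr\le C\theta^2\ell(1+\mathcal X).\end{aligned}$$
Integrating (5.6) therefore gives
$$\mathcal X\le Cc_0^{-2}\ell^4+C(c_0+c_0^2)\mathcal X,$$
with $C$ independent of $c_0$. A small fixed $c_0$ proves (2.5). By (3.6), we also have
$$\int_0^T\|A_t\hat u\|_1\,dt\le C\ell^4 .\tag{5.7}$$

*Step 5: the limit $\delta\to0$.* Let $e$ be any weak solution. The function $\varepsilon=J(\hat e-e)$ has mean zero and satisfies $\dot\varepsilon=J\Delta_t(R_t\hat u-u)$. Let $|\varepsilon|_t$ be its norm dual to $a_t$. Testing with its Riesz representative gives
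$$\frac d{dt}|\varepsilon|_t^2+2(\varepsilon,\hat u-u)\le C|\varepsilon|_t^2+2(\varepsilon,\hat u-R_t\hat u)\le C|\varepsilon|_t^2+C\delta\|A_t\hat u\|_1 .$$
Since $(\varepsilon,\hat u-u)\ge c\|\hat u-u\|_2^2$, Gronwall's inequality and (5.7) give (2.6). Uniqueness follows.

The same calculation for two values of $\delta$ shows that $\hat e$ is Cauchy in $C([0,T];H^{-1})$ and $\hat u$ is Cauchy in $L^2(0,T;L^2)$. By Lemma 5 and (3.4), $R_t\hat u$ is bounded in $L^2(0,T;H^1)$, and by (5.7) it has the same limit as $\hat u$. Minty's monotonicity argument identifies this limit as $\mathcal U$ of the limit of $\hat e$. This proves existence.

Finally, let $s<s'<2$. By (5.7) and elliptic regularity, the functions $R_t\hat u$ are $O(\ell^4)$ in $L^1(0,T;W^{s',1})$. They converge to $u$ in $L^1(0,T;L^1)$ at rate $O(\sqrt\delta\,\ell^2)$. By interpolation, their successive differences along $\delta=2^{-j}$ are summable in $L^1(0,T;W^{s,1})$. $\square$

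## 6. Proof of Theorem 1

Fix $\delta=h^2|\log h|^2$, so that $\delta\ell^4\le Ch^2|\log h|^6$. By (2.6), it suffices to compare the discrete solution with $(\hat e,\hat u)$.

Let $V(t)$ be the nodal vector of $\pi_tR_t\hat u(t)$. Functions such as $\Psi$ act on nodal vectors componentwise. The next lemma controls both the projection error and the lumping error.

**Lemma 7.** *We have $|V_i(t)|\le C$ and*
$$\|\hat u-\iota_tV\|_1+\big\|\big(\iota_t\Psi(V)-\Psi(\hat u)\big)_+\big\|_1\le C\delta\|A_t\hat u\|_1 .$$

*Proof.* For bounded $w$, we have $R_tw-w=\delta\Delta_tR_tw=\delta J^{-1}A_tw$. So (3.2) gives
$$\|w-\pi_tR_tw\|_p+\|w-\Lambda_tR_tw\|_p\le C\delta\|A_tw\|_p,\qquad p\in\{1,\infty\}.\tag{6.1}$$
Take $w=\hat u$. The case $p=\infty$ bounds $V$, and the case $p=1$ bounds $\|\hat u-\iota_tV\|_1$.

Since $\hat e\in\partial\Psi(\hat u)$, (3.3) gives $A_t\Psi(\hat u)\ge\hat e\,A_t\hat u$. The left side has integral zero, so
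$$\|A_t\Psi(\hat u)\|_1\le C\|A_t\hat u\|_1.\tag{6.2}$$

Let $\bar V$ be the nodal vector of $\Lambda_tR_t\hat u$. Each map $w\mapsto(P_{h^2}R_tw)(x_i)$ is integration against a probability measure. Jensen's inequality therefore gives $\iota_t\Psi(\bar V)\le\Lambda_tR_t\Psi(\hat u)$. As $\Psi$ is locally Lipschitz,
$$\iota_t\Psi(V)-\Psi(\hat u)\le\big(\Lambda_tR_t\Psi(\hat u)-\Psi(\hat u)\big)+C\,\iota_t|V-\bar V| .$$
The first term is controlled by (6.1) and (6.2). For the second, use $\|\iota_t|Z|\|_1\le C\|\iota_tZ\|_1$ and (6.1). $\square$

*Step 1: the error equation.* Write $\hat e^n=\hat e(t_n)$, and define
$$\epsilon^n(Z)=\int\hat e^n\,\iota_{t_n}Z\,d\mu_{t_n}-\sum_im_i(t_n)E_i^nZ_i .$$
Then $\epsilon^0=0$. Test (2.4) with $\iota_tZ$, integrate over $I_n$, and subtract (2.3). By the definition of $V$,
$$\epsilon^n(Z)-\epsilon^{n-1}(Z)+\int_{I_n}a^h_{t_n}(V(t)-U^n,Z)\,dt=r^n(Z),\tag{6.3}$$
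where
$$r^n(Z)=\int_{I_n}\Big(a^h_{t_n}(V,Z)-a_t(\iota_tV,\iota_tZ)+\int\hat e\,\partial_t(\iota_tZ)\,d\mu_t\Big)dt .$$
The functionals $r^n$ vanish on constant vectors, and hence so do the $\epsilon^n$. Let $|\cdot|_n$ be the norm dual to $a^h_{t_n}$ on such functionals.

By (3.4), $a_t(\iota_tV,\iota_tV)\le H(t)$. Also $\tau_n\le Ck$. So (F1) gives
$$|r^n|_n^2\le C(h^4+k^2)\,\tau_n\int_{I_n}(1+H)\,dt.$$
In (6.3), let $Z$ be a Riesz representative of $\epsilon^n$. Young's inequality and (F1) yield
$$|\epsilon^n|_n^2+2\int_{I_n}\epsilon^n(V-U^n)\,dt\le(1+C\tau_n)|\epsilon^{n-1}|_{n-1}^2+C(h^4+k^2)\int_{I_n}(1+H)\,dt.\tag{6.4}$$

*Step 2: convexity.* Fix $t\in I_n$. Since $E_i^n\in\partial\Psi(U_i^n)$,
$$-E_i^n(V_i-U_i^n)\ge\Psi(U^n_i)-\Psi(V_i).$$
By Jensen's inequality, $\iota_{t_n}\Psi(U^n)\ge\Psi(u_h^n)$. Thus the lumping error of the discrete solution has a favourable sign on every mesh.

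By (F1) and an inverse estimate, $|\iota_{t_n}Z-\iota_tZ|\le Ch\tau_n\max_i|Z_i|$. We apply this to the bounded vectors $V$ and $\Psi(V)$. Using also $\Psi\ge0$ and the estimate for $m_i$ in (F1), we obtain
$$\epsilon^n(V-U^n)\ge\int\Big(\hat e^n(\iota_tV-u_h^n)+(1-Ch^2)\Psi(u_h^n)-\iota_t\Psi(V)\Big)d\mu_{t_n}-C(h^2+k^2).$$

By Lemma 7, we may replace $\iota_tV$ by $\hat u(t)$ and $\iota_t\Psi(V)$ by $\Psi(\hat u(t))$, at a cost of $C\delta\|A_t\hat u\|_1$. Next we use the identity
$$\hat e^n(\hat u-u_h^n)+\Psi(u_h^n)-\Psi(\hat u)=\mathcal B(\hat e^n,u_h^n)-\mathcal B(\hat e^n,\hat u).$$
Since $\hat e^n$ is bounded, (2.2) gives $\Psi(u_h^n)\le2\mathcal B(\hat e^n,u_h^n)+C$. So the term $Ch^2\Psi(u_h^n)$ can be absorbed for small $h$. Therefore
$$\epsilon^n(V-U^n)\ge c\|\mathcal B(\hat e^n,u_h^n)\|_1-C\Big(\|\mathcal B(\hat e^n,\hat u(t))\|_1+\delta\|A_t\hat u\|_1+h^2+k^2\Big).$$

Insert this in (6.4). The discrete Gronwall inequality, Lemma 5 and (5.7) give
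$$\max_n|\epsilon^n|_n^2+\sum_n\tau_n\|\mathcal B(\hat e^n,u_h^n)\|_1\le C\big(h^2|\log h|^6+k^2\big).\tag{6.5}$$

*Step 3: conclusion.* By (2.2),
$$|\hat u(t)-u_h^n|^2\le4L\big(\mathcal B(\hat e^n,\hat u(t))+\mathcal B(\hat e^n,u_h^n)\big).$$
The temperature estimate now follows from (6.5), Lemma 5 and (2.6).

For the enthalpy, take $Z=E^n$ in the definition of $\epsilon^n$. An inverse estimate gives
$$\|e_h^n\|_2\le C+Ch^{-1}|\epsilon^n|_n.$$
Given $z\in H^1$, choose a Clément interpolant $Z$ with
$$h^{-1}\|z-\iota_{t_n}Z\|_2+\|\iota_{t_n}Z\|_{H^1}\le C\|z\|_{H^1}.$$
The standard lumping estimate is
$$\Big|\sum_im_i(t_n)E_i^nZ_i-\int e_h^n\,\iota_{t_n}Z\,d\mu_{t_n}\Big|\le Ch\|e_h^n\|_2\|\iota_{t_n}Z\|_{H^1}.$$
Together these give
$$\|\hat e^n-e_h^n\|_{H^{-1}}\le C|\epsilon^n|_n+Ch(1+\|e_h^n\|_2)\le C(|\epsilon^n|_n+h).$$
Now (6.5) and (2.6) complete the proof. $\square$

## 7. Proof of Theorem 3

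Write $\langle Y,Z\rangle=h\sum_jY_jZ_j$, $\bar U_j=u(x_j)$, $\bar E_j=e(x_j)$ and $W^n=U^n-\bar U$. In one dimension the interpolant is a Ritz projection, so the scheme reads
$$\langle E^n-E^{n-1},Z\rangle=-\tau_na^h(W^n,Z).\tag{7.1}$$

Both $E^0$ and $\bar E$ have total mass $\frac12$, and $\langle|E^0-\bar E|,1\rangle\le Ch$. So $E^0-\bar E$ has norm $O(h)$ in the norm dual to $a^h$. Testing (7.1) with the Riesz representative of $E^n-\bar E$ and summing gives
$$\sum_n\tau_n\langle E^n-\bar E,W^n\rangle\le Ch^2.$$

Put $F^n=\langle\mathcal B(E^n,\bar U),1\rangle$. By convexity and (7.1),
$$0\le F^n\le\langle E^n-\bar E,W^n\rangle,\qquad\tau_na^h(W^n,W^n)\le F^{n-1}-F^n.$$
Summation by parts yields
$$\sum_nt_{n-1}\tau_n\,a^h(W^n,W^n)\le\sum_n\tau_nF^n\le Ch^2 .$$

Suppose that $\sum_n\tau_n\|\iota W^n\|_2^2\le\gamma^2h^2$ for some $0<\gamma\le1$. The intervals with $t_{n-1}\ge T/4$ have total length at least $T/2$. For one of them, therefore,
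$$a^h(W^n,W^n)\le Ch^2,\qquad\|\iota W^n\|_2\le C\gamma h.$$
The inequality $\|w\|_\infty^2\le\|w\|_2^2+2\|w\|_2\|\partial_xw\|_2$ gives $\max_j|W^n_j|\le C\sqrt\gamma\,h$.

On the other hand, $|\bar U_j|\ge\sin(2\pi h/3)\ge h$. If $\gamma$ is small, $U_j^n$ and $\bar U_j$ thus have the same strict sign for every $j$, and so $E^n-\bar E=W^n$.

Take $Z_j=\cos2\pi x_j$. Its second difference quotients are bounded, so $|a^h(Y,Z)|\le C\|\iota Y\|_2$ for all $Y$. Summing (7.1) up to step $n$ then gives
$$|\langle\bar E-E^0,Z\rangle|\le C\gamma h.\tag{7.2}$$
However, $\langle E^0,Z\rangle=\int_0^1e\,\iota Z\,dx=O(h^2)$, because $\int_0^1e\cos2\pi x\,dx=0$. Also $\langle\bar U,Z\rangle=0$, so
$$\langle\bar E,Z\rangle=h\sum_{j=0}^{1/(2h)-1}\cos\big(2\pi(j+\tfrac23)h\big)=-h\,\frac{\sin(\pi h/3)}{\sin(\pi h)}=-\frac h3+O(h^3).$$
This contradicts (7.2) for a small fixed $\gamma$ and all small $h$. Hence $\sum_n\tau_n\|\iota W^n\|_2^2>\gamma^2h^2$. Since $\|u-\iota\bar U\|_2=O(h^2)$, the theorem follows. $\square$
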